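\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Char}{\operatorname{char}}

\begin{document}
\title{The values of the enriched B\'ezout count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKean's enriched B\'ezout Theorem computes a bilinear form-valued count of the intersection points of $n$ hypersurfaces in $\mb{P}^n$ whose degrees satisfy a parity condition. For the other parity the count varies. It is always the sum of a hyperbolic form and a form whose rank is the Petrovskii number of the degrees, and we determine the dimensions in which this is the only constraint. In characteristic not two and for $n\leq4$, every form of that rank occurs over every large field, and over any field after an extension of odd degree. For each $n\geq5$ this is false. In all dimensions, we find the exact set of values over finite fields, local fields, and global fields with no real place, and the values up to odd degree extension over number fields. For McKean's parity, we prove a similar theorem about the part of the count supported on a hyperplane.
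\end{abstract}

\maketitle

\section{Introduction}
This paper asks which bilinear forms arise as enriched counts of the intersection points of hypersurfaces. All fields have characteristic different from $2$.\footnote{Over a perfect field of characteristic $2$, an element of the Grothendieck--Witt group is determined by its rank, so the question is empty there.} A \emph{system of degree $d=(d_1,\ldots,d_n)$} over a field $k$ is a tuple $f=(f_1,\ldots,f_n)$ of polynomials in $k[x_1,\ldots,x_n]$, with $\deg f_i=d_i\geq1$, whose hypersurfaces in $\mb{P}^n$ have no common point on the hyperplane at infinity. The system is \emph{transverse} if its Jacobian determinant $J$ is non-zero at every common zero. Its \emph{enriched count} is then
\[B(f)=\sum_{f(p)=0}\Tr_{k(p)/k}\langle J(p)\rangle\in\GW(k).\]
Write $D=d_1\cdots d_n$ and $\mb{H}=\langle1,-1\rangle$. For systems, the main theorem of~\cite{McK21} reads as follows.

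\begin{thm}[McKean]\label{thm:mckean}
If $k$ is perfect and $\sum d_i\equiv n+1\bmod 2$, then $B(f)=\frac{D}{2}\cdot\mb{H}$ for every transverse system $f$ of degree $d$.
\end{thm}

The parity condition says that $\bigoplus\mathcal{O}(d_i)\to\mb{P}^n$ is relatively orientable, and it cannot be dropped. For instance, the conics $xy=0$ and $by^2-ax^2=1$ have enriched count $\mb{H}+\langle a,b\rangle$. In the non-orientable case, McKean orients the bundle relative to the hyperplane at infinity, but leaves the total count aside. A complete theorem in this case should list all values of $B(f)$.

There is a natural candidate for the list. The \emph{Petrovskii number} $\Pi=\Pi(d)$ is the largest coefficient of the polynomial $\prod_{i=1}^n(1+T+\cdots+T^{d_i-1})$. If $\sum d_i\equiv n\bmod2$, then
\begin{align}\label{eq:shape}
B(f)=\frac{D-\Pi}{2}\cdot\mb{H}+q
\end{align}
for a form $q$ of rank $\Pi$. This is the algebraic content of the real inequalities of Petrovskii--Oleinik~\cite{PO49}, Arnold~\cite{Arn78}, and Khovanskii~\cite{Kho79}, and their argument works over any field (Proposition~\ref{prop:shape}). We say that a form $q$ of rank $\Pi$ \emph{occurs in degree $d$ over $k$} if Equation~\ref{eq:shape} holds for some transverse system $f$ of degree $d$ over $k$. The question is whether every form of rank $\Pi$ occurs.

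Our main theorem says that the answer changes between dimensions four and five. Recall that a field is \emph{large} if every smooth curve with a rational point has infinitely many. Local fields, fields of Laurent or Puiseux series, real closed fields, and pseudo-algebraically closed fields are large.

\begin{thm}\label{thm:main}
Let $\sum d_i\equiv n\bmod2$.
\begin{enumerate}[(a)]
\item Let $n\leq4$. If $k$ is large, then the set of enriched counts of transverse systems of degree $d$ over $k$ is exactly
\[\left\{\frac{D-\Pi}{2}\cdot\mb{H}+\langle a_1,\ldots,a_\Pi\rangle:a_1,\ldots,a_\Pi\in k^\times\right\}.\]
If $k$ is any field, then every form of rank $\Pi$ over $k$ occurs in degree $d$ over some odd degree extension of $k$.
\item Let $d=(\delta,\ldots,\delta)$ with $n\geq5$ and $\delta\geq2$. With finitely many exceptions $(n,\delta)$, and for every field $k_0$, the form $\langle t_1,\ldots,t_\Pi\rangle$ occurs in degree $d$ neither over the large field $k_0((t_1))\cdots((t_\Pi))$ nor over any of its odd degree extensions.
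\end{enumerate}
\end{thm}

By Springer's theorem, an odd degree extension keeps distinct forms distinct and anisotropic forms anisotropic. We do not know whether the extension in part (a) is ever needed.

Despite part (b), the candidate list is correct in all dimensions over the usual fields of arithmetic.

\begin{thm}\label{thm:arithmetic}
Let $n$ be arbitrary and let $\sum d_i\equiv n\bmod2$. If $k$ is a finite field, a local field, or a global field with no real place, then every form of rank $\Pi$ occurs in degree $d$ over $k$. If $k$ is any number field, then every form of rank $\Pi$ over $k$ occurs in degree $d$ over some odd degree extension of $k$.
\end{thm}

The same method refines Theorem~\ref{thm:mckean} in its own range of degrees, and here no field extension is required. For any system $f$ and any hyperplane $L\subset\mb{A}^n_k$, let $B_L(f)$ be the sum of the local $\mb{A}^1$-degrees of $f$ at its zeros on $L$.

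\begin{thm}\label{thm:orientable}
Let $\sum d_i\equiv n+1\bmod2$.
\begin{enumerate}[(a)]
\item For every system $f$ of degree $d$ and every hyperplane $L$, the anisotropic part of $B_L(f)$ has rank at most $\Pi$.
\item If $n\leq4$ and $k$ is infinite, then every form of rank $\Pi$ equals $B_L(f)$ for some hyperplane $L$ and some system $f$ of degree $d$ whose zeros on $L$ are simple and rational.
\item For each $n\geq5$, the conclusion of (b) fails for some $d$ and some infinite field $k$.
\end{enumerate}
\end{thm}

The form $q$ in Equation~\ref{eq:shape} is governed by the leading forms of $f$, which are $n$ forms on $\mb{P}^{n-1}$ with no common zero. We start instead from $n$ forms with exactly $\Pi$ common zeros, and perturb them over $k((t))$. Each common zero that disappears contributes one diagonal entry to $q$. The main step is to show that these entries can be chosen independently when $n\leq4$. We reduce this by duality to a statement about the square of the ideal of an arithmetically Gorenstein set of points in $\mb{P}^{n-1}$. That statement follows from a theorem of Herzog on Gorenstein ideals of height at most three, which explains the bound $n\leq4$.

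Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:residue} expresses the enriched count through residue pairings. In Section~\ref{sec:degenerate}, we construct the degenerate intersection and prove the independence statement. Theorems~\ref{thm:main} and~\ref{thm:orientable} are proved in Section~\ref{sec:values}, and Theorem~\ref{thm:arithmetic} is proved in Section~\ref{sec:fields}.

\subsection{Related work}
Two cases of the problem were known. Khovanskii~\cite{Kho79} solved it over $\mb{R}$ in all dimensions, where it asks for the possible indices of a polynomial vector field. Our degenerate intersection is a multiplicative version of a limit of his examples, and over $\mb{R}$ Theorem~\ref{thm:orientable}(a) goes back to his estimates for degenerate vector fields. Jaramillo Puentes and Pauli~\cite{JPP22} treated $n=2$, where $\Pi=\min(d_1,d_2)$, by tropical methods over fields of Puiseux series. This case is also closely tied to Cazanave's study of B\'ezout forms~\cite{Caz12}. The tropical multiplicity formula of~\cite{JPP22} restricts the count in higher dimensions too, but we know of no earlier description of its values for $n\geq3$ beyond the rank and the signature.

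In the orientable case, Theorem~\ref{thm:mckean} has been extended to more general bases and to toric varieties; see~\cite{BW23,JPP22,Tig26}. Quick, Strand, and Wilson~\cite{QSW22} classify the local $\mb{A}^1$-degrees of rank at most $7$, and Chan, Hagedorn, Louwsma, and Wijaya~\cite{CHLW26} study the same question for gradients. The obstruction in Theorem~\ref{thm:main}(b) is the essential dimension of the generic form~\cite{Rei00}.

\section{Notation and conventions}\label{sec:notation}

\subsection{Forms}
A \emph{form of rank $r$} is a non-degenerate symmetric bilinear form on an $r$-dimensional vector space; see~\cite{Lam05} for the standard facts that we use. We identify a form with its class in $\GW(k)$ and write $\sim$ for Witt equivalence. Witt equivalent forms of equal rank are isometric. If $U$ is a totally isotropic subspace for a form $\beta$, and $\bar\beta$ is the induced form on $U^\perp/U$, then
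\begin{align}\label{eq:reduction}
\beta=\dim U\cdot\mb{H}+\bar\beta.
\end{align}

\subsection{Systems}\label{sec:systems}
Given $d$, we set
\[\sigma=\sum_{i=1}^n(d_i-1),\qquad m=\lfloor\sigma/2\rfloor,\qquad\sum_{j\in\mb{Z}}h_j(d)T^j=\prod_{i=1}^n(1+T+\cdots+T^{d_i-1}).\]
The sequence $h_j=h_j(d)$ is unimodal and satisfies $h_j=h_{\sigma-j}$, so $\Pi=h_m$. The non-orientable case is the case $\sigma=2m$. A polynomial whose degree is bounded by a negative number is understood to be zero.

Let $f$ be a system of degree $d$, and let $F=(F_1,\ldots,F_n)$ be its leading forms. Put $A_f=k[x_1,\ldots,x_n]/(f)$, and let $A_f^{\leq j}$ be the image of the polynomials of degree at most $j$. Since $F$ is a regular sequence, its syzygies are generated by the Koszul syzygies. This has the following standard consequence.
\begin{enumerate}
\item[($*$)] Every element of $(f)$ of degree at most $j$ can be written as $\sum U_if_i$ with $\deg U_i\leq j-d_i$.
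\end{enumerate}
Thus the associated graded algebra of $A_f$ is $A_F$, which is Gorenstein with Hilbert function $h_j$. In particular, $A_f^{\leq\sigma}=A_f$. We allow the empty system in no variables, for which $A_f=k$.

\subsection{Large fields}\label{sec:large}
Large fields are infinite, and we use two theorems about them.
\begin{enumerate}[(i)]
\item If $k$ is large, then a finite set of polynomial equations and inequations over $k$ that has a solution in $k((t))$ has a solution in $k$~\cite[Proposition 1.1]{Pop96}.
\item A field whose absolute Galois group is a pro-$p$ group is large~\cite{CT00,Jar03}.
\end{enumerate}
For any field $k$, we denote by $k'$ the fixed field of a Sylow $2$-subgroup of its absolute Galois group. The field $k'$ is large by (ii), and it is a union of odd degree extensions of $k$. A system and an isometry involve finitely many coefficients. Hence a form over $k$ that occurs over $k'$ already occurs over an odd degree extension of $k$.

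\section{Residue pairings}\label{sec:residue}
We first recall the construction of Scheja and Storch~\cite{SS75}, as presented in~\cite[Sections 3 and 4]{BMP23}. For a system $f$, write $f_i(X)-f_i(Y)=\sum_ja_{ij}(X,Y)(X_j-Y_j)$ with $\deg a_{ij}\leq d_i-1$. The \emph{B\'ezoutian} $\Delta$ is the image of $\det(a_{ij})$ in $A_f\otimes_kA_f$. There is a linear map $\eta_f:A_f\to k$ with the following properties.
\begin{enumerate}[(i)]
\item The pairing $(a,b)\mapsto\eta_f(ab)$ is non-degenerate. If $\{u\}$ is a basis of $A_f$ and $\Delta=\sum u\otimes u^\vee$, then $\{u^\vee\}$ is the dual basis.
\item The restriction of this pairing to the local factor of $A_f$ at a zero $p$ is the local $\mb{A}^1$-degree of $f$ at $p$~\cite[Theorem 1.2]{BMP23}.
\item If $f$ is transverse, then $\eta_f(a)=\Tr_{A_f/k}(a/J)$~\cite[Section 4]{SS75}.
\end{enumerate}
We define $B(f)$ for any system to be the class of this pairing. By (iii), this agrees with the definition in the introduction. The next lemma is the Euler--Jacobi formula together with its converse.

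\begin{lem}\label{lem:duality}
For every $j\in\mb{Z}$, we have $(A_f^{\leq j})^\perp=A_f^{\leq\sigma-1-j}$.
\end{lem}
\begin{proof}
Choose monomials $u$ that form a basis of $A_F$. Those of degree at most $j$ form a basis of $A_f^{\leq j}$. The polynomial $\det(a_{ij})$ has total degree at most $\sigma$, so $u^\vee\in A_f^{\leq\sigma-\deg u}$. The space $(A_f^{\leq j})^\perp$ is spanned by the $u^\vee$ with $\deg u>j$, so it lies in $A_f^{\leq\sigma-1-j}$. The dimensions agree because $h_i=h_{\sigma-i}$.
\end{proof}

\begin{defn}
Let $\sigma=2m$. Let $F_1,\ldots,F_n$ be homogeneous polynomials of degrees $d_1,\ldots,d_n$ with no common zero in $\mb{P}^{n-1}$, and let $\lambda$ be a non-zero functional on the line $(A_F)_\sigma$. The form $q_{F,\lambda}(a,b)=\lambda(ab)$ on $(A_F)_m$ has rank $\Pi$. We call a form isometric to some $q_{F,\lambda}$ a \emph{middle form of degree $d$}.
\end{defn}

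\begin{prop}\label{prop:shape}
Let $f$ be a system of degree $d$ with leading forms $F$. If $\sigma$ is odd, then $B(f)=\frac D2\cdot\mb{H}$. If $\sigma$ is even, then $B(f)=\frac{D-\Pi}{2}\cdot\mb{H}+q_{F,\lambda}$ for some $\lambda$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:duality} and Equation~\ref{eq:reduction}. If $\sigma=2m+1$, then $A_f^{\leq m}$ is its own orthogonal complement. If $\sigma=2m$, then $U=A_f^{\leq m-1}$ has $U^\perp=A_f^{\leq m}$, so $U^\perp/U=(A_F)_m$. The functional $\eta_f$ has kernel $A_f^{\leq\sigma-1}$, so it induces a non-zero functional $\lambda$ on $(A_F)_\sigma$. The induced form on $U^\perp/U$ is $q_{F,\lambda}$.
\end{proof}

For the rest of this section, we assume that $\sigma$ is even.

\begin{lem}\label{lem:occurs}
Over an infinite field, a form occurs in degree $d$ if and only if it is a middle form of degree $d$.
\end{lem}
\begin{proof}
One implication is Proposition~\ref{prop:shape}. For the other, let $F$ and $\lambda$ be given. The $F_i$ of degree $1$ are linearly independent. By adding linear forms to the other $F_i$, we obtain a map $\phi:\mb{A}^n\to\mb{A}^n$ whose Jacobian is non-zero at the origin. The critical locus of $\phi$ has dimension less than $n$, so some $c\in k^n$ is not a critical value. Then $f=\phi-c$ is a transverse system with leading forms $F$. Thus $q_{F,a\lambda}$ occurs for some $a\in k^\times$. Replacing $f_1$ by $af_1$ multiplies $B(f)$ by $\langle a\rangle$, so $q_{F,\lambda}$ occurs.
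\end{proof}

We will compute middle forms by intersecting the first $n-1$ of the $F_i$ and evaluating the last one on the intersection.

\begin{lem}\label{lem:slice}
Let $g=(g_1,\ldots,g_{n-1})$ be a system of degree $(d_1,\ldots,d_{n-1})$ in variables $y_1,\ldots,y_{n-1}$. Let $g_n$ be a polynomial of degree at most $d_n$ that is a unit in $C=A_g$. Let $F_i$ be the homogenization of $g_i$ to degree $d_i$. Then the form $(a,b)\mapsto\eta_g(g_nab)$ on $C$ is Witt equivalent to $q_{F,\lambda}$ for some $\lambda$. If the zeros of $g$ are simple and rational, and $J$ is the Jacobian of $g$, then this form is
\[\sum_{g(p)=0}\langle g_n(p)/J(p)\rangle.\]
\end{lem}
\begin{proof}
The hypotheses imply that $F_1,\ldots,F_n$ have no common zero in $\mb{P}^{n-1}$. By ($*$), dehomogenizing identifies $(A_F)_j$ with $C^{\leq j}/g_nC^{\leq j-d_n}$. For the system $g$, Lemma~\ref{lem:duality} reads
\begin{align}\label{eq:duality-g}
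(C^{\leq j})^\perp=C^{\leq\sigma-d_n-j}.
\end{align}
Hence $\lambda(a)=\eta_g(a/g_n)$ is a non-zero functional on $C=C^{\leq\sigma}$ that factors through $(A_F)_\sigma$. The form in the statement is isometric to $(a,b)\mapsto\lambda(ab)$. For the latter form, the orthogonal complement of $C^{\leq m}$ is its subspace $g_nC^{\leq m-d_n}$. Equation~\ref{eq:reduction} now gives the first claim, and the second follows from property (iii).
\end{proof}

\begin{lem}\label{lem:descent}
Let $k$ be large, and let $q$ be a form over $k$ that becomes a middle form of degree $d$ over $k((t))$. Then $q$ occurs in degree $d$ over $k$.
\end{lem}
\begin{proof}
Write $q=\langle a_1,\ldots,a_\Pi\rangle$. Over an extension $K$ of $k$, the form $q$ is a middle form if and only if there are $F_i\in K[x]_{d_i}$, a functional $\lambda$ on $K[x]_\sigma$, and $u_1,\ldots,u_\Pi\in K[x]_m$ such that
\[\Res(F)\neq0,\qquad\lambda|_{(F)_\sigma}=0,\qquad\lambda(u_i^2)=a_i,\qquad\lambda(u_iu_j)=0\quad(i\neq j).\]
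Here $\Res$ is the resultant. These are finitely many polynomial conditions over $k$. They have a solution in $k$ by Section~\ref{sec:large}, and Lemma~\ref{lem:occurs} applies.
\end{proof}

\section{A degenerate intersection}\label{sec:degenerate}
In this section, $k$ is infinite and $\sigma$ has either parity. We set
\[\eps=\sigma-2m\in\{0,1\},\qquad\tau=\sigma-d_n,\qquad r=\tau-m,\]
so that $2r-\eps=\tau-d_n$. Choose $\theta\in k^\times$ such that $1,\theta,\ldots,\theta^\sigma$ are distinct. With the conventions $y_0=1$ and $y_n=\theta^m$, define
\[g_i=\prod_{a=0}^{d_i-1}(y_i-\theta^ay_{i-1})\in k[y_1,\ldots,y_{n-1}],\qquad i=1,\ldots,n.\]
The polynomials $g=(g_1,\ldots,g_{n-1})$ have triangular leading forms, so they form a system. Its zero set $\Gamma$ consists of the $d_1\cdots d_{n-1}$ distinct points
\[(\theta^{p_1},\theta^{p_1+p_2},\ldots,\theta^{p_1+\cdots+p_{n-1}}),\qquad0\leq p_i<d_i,\]
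and these zeros are simple. The polynomial $g_n$ vanishes at such a point exactly when $p_1+\cdots+p_n=m$ for some $0\leq p_n<d_n$. Let $Z=Z(d)$ be the set of points of $\Gamma$ where $g_n$ vanishes, and let $Y=\Gamma\setminus Z$. We identify
\[Z=\{p\in\mb{Z}^n:0\leq p_i<d_i,\ p_1+\cdots+p_n=m\},\]
so that $|Z|=\Pi$.

Let $J$ be the Jacobian of $g$. The algebra $C=A_g$ is the algebra $k^\Gamma$ of functions on $\Gamma$. By Lemma~\ref{lem:duality}, the pairing $\sum_{p\in\Gamma}a(p)b(p)/J(p)$ satisfies
\begin{align}\label{eq:duality-Gamma}
(C^{\leq j})^\perp=C^{\leq\tau-j}.
\end{align}
We write $C_Z^{\leq j}\subseteq k^Z$ and $C_Y^{\leq j}\subseteq k^Y$ for the restrictions of the polynomials of degree at most $j$.

\subsection{The common zeros}

\begin{lem}\label{lem:hilbert}
We have $\dim C_Z^{\leq j}\geq h_j$ for $j\leq m$. In particular, $C_Z^{\leq j}=k^Z$ for $j\geq m$.
\end{lem}
\begin{proof}
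We use induction on $d_1+\cdots+d_n$. If $n=1$, then $Z$ is a point and the claim is clear. For $n\geq2$, let $d''=(d_1+d_2-1,d_3,\ldots,d_n)$, which has the same $\sigma$ and $m$ as $d$. Forgetting $y_1$ maps $Z(d)$ onto $Z(d'')$ by $p\mapsto(p_1+p_2,p_3,\ldots,p_n)$. Pullback therefore embeds $C_{Z(d'')}^{\leq j}$ in $C_{Z(d)}^{\leq j}$. If $d_1=1$ or $d_2=1$, then $h_j(d)=h_j(d'')$ and we are done.

Otherwise, let $d'=(d_1-1,d_2-1,d_3,\ldots,d_n)$, for which $m$ is replaced by $m-1$. Define $\partial:k^{Z(d)}\to k^{Z(d')}$ by
\[(\partial\psi)(p)=\theta^{-p_1}\big(\psi(p+e_1)-\psi(p+e_2)\big),\]
where $e_1,e_2$ are the first two standard basis vectors of $\mb{Z}^n$. This map kills all pullbacks from $Z(d'')$. On monomials it is given by
\[\partial(y^a)=(\theta^{a_1}-1)\,\theta^{a_2+\cdots+a_{n-1}}\cdot y^a/y_1.\]
Since $\theta^{a_1}\neq1$ for $1\leq a_1\leq m$, it maps $C_{Z(d)}^{\leq j}$ onto $C_{Z(d')}^{\leq j-1}$ for $j\leq m$. By induction,
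\[\dim C_{Z(d)}^{\leq j}\geq h_j(d'')+h_{j-1}(d')=h_j(d).\]
The last equality is the Clebsch--Gordan identity $[a][b]=[a+b-1]+T[a-1][b-1]$, where $[a]=1+T+\cdots+T^{a-1}$.
\end{proof}

\subsection{The residual set}
The next lemma is a linkage computation of the kind found in~\cite{DGO85}.

\begin{lem}\label{lem:residual}
The set $Y$ has the following properties.
\begin{enumerate}[(a)]
\item A polynomial of degree at most $r$ that vanishes on $Y$ vanishes on $\Gamma$.
\item For the form $\beta_Y(a,b)=\sum_{p\in Y}g_n(p)a(p)b(p)/J(p)$ on $k^Y$, we have
\[(C_Y^{\leq j})^\perp=C_Y^{\leq2r-\eps-j}\qquad\text{for all }j\in\mb{Z}.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $N_j$ be the space of elements of $C^{\leq j}$ that vanish on $Y$. By Equation~\ref{eq:duality-Gamma}, these are the functions supported on $Z$ and orthogonal to $C^{\leq\tau-j}$. Thus
\[\dim N_j=\Pi-\dim C_Z^{\leq\tau-j}.\]
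Lemma~\ref{lem:hilbert} gives $N_r=0$, which is (a).

Let $K_j$ be the space of elements of $C^{\leq j}$ that vanish on $Z$. It contains $g_nC^{\leq j-d_n}$, which is isomorphic to $C^{\leq j-d_n}/N_{j-d_n}$. Since $\dim C^{\leq j}-\dim C^{\leq j-d_n}=h_j$, we get
\[\dim K_j-\dim g_nC^{\leq j-d_n}=h_j+\Pi-\dim C_Z^{\leq j}-\dim C_Z^{\leq\sigma-j}.\]
One of $j$ and $\sigma-j$ is at most $m$, the other is at least $m$, and $h_j=h_{\sigma-j}$. The right hand side is therefore at most $0$ by Lemma~\ref{lem:hilbert}. Hence $K_j=g_nC^{\leq j-d_n}$ for all $j$.

A function $a\in k^Y$ is $\beta_Y$-orthogonal to $C_Y^{\leq j}$ if and only if $g_na$, extended by zero on $Z$, lies in $C^{\leq\tau-j}$. This means that it lies in $K_{\tau-j}=g_nC^{\leq\tau-d_n-j}$. Since $g_n$ is nowhere zero on $Y$ and $\tau-d_n=2r-\eps$, this proves (b).
\end{proof}

We need the following theorem of Herzog~\cite{Her78}. \emph{Let $I$ be a radical ideal of height at most three in a regular local ring $R$. If $R/I$ is Gorenstein, then $I/I^2$ is a maximal Cohen--Macaulay $R/I$-module.} The substance of this statement is in height three, as Gorenstein ideals of smaller height are complete intersections. The next lemma is the only step of our construction that depends on the hypothesis $n\leq4$.

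\begin{lem}\label{lem:square}
Let $n\leq4$. If $Q$ is a polynomial of degree at most $2r$ such that $Q$ and $\nabla Q$ vanish on $Y$, then $Q$ vanishes on $\Gamma$.
\end{lem}
\begin{proof}
We may assume that $r\geq0$. Then $Y$ is non-empty by Lemma~\ref{lem:residual}(a), and so $n\geq2$. Let $I\subset R=k[x_1,\ldots,x_n]$ be the homogeneous ideal of $Y\subset\mb{P}^{n-1}$, where $y_i=x_i/x_n$. The ring $S=R/I$ is reduced of dimension one, and $S_j=C_Y^{\leq j}$. Its canonical module is the graded dual of
\[S[x_n^{-1}]/S=\bigoplus_{j\in\mb{Z}}k^Y/C_Y^{\leq j}.\]
Since $\beta_Y(ca,b)=\beta_Y(a,cb)$, Lemma~\ref{lem:residual}(b) identifies this dual with $S(2r-\eps)$ as a graded $S$-module. Thus $S$ is Gorenstein.

The ideal $I$ has height $n-1\leq3$. By Herzog's theorem, $I/I^2$ has depth one at the irrelevant ideal. So does $R/I$, and hence so does $R/I^2$. In other words, $I^2$ is saturated. The homogenization of $Q$ to degree $2r$ vanishes to order two along $Y$, so it lies in $I^2$. It is therefore a sum of products of two homogeneous elements of $I$ whose degrees add up to $2r$. In each product, one factor has degree at most $r$, and this factor vanishes on $\Gamma$ by Lemma~\ref{lem:residual}(a).
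\end{proof}

\subsection{Independence of the common zeros}
Let $G=(G_1,\ldots,G_n)$ be polynomials with $\deg G_i\leq d_i-\eps$. For $p\in\Gamma$, let $v_G(p)\in k^{n-1}$ be the unique vector such that
\[\nabla g_i(p)\cdot v_G(p)=-G_i(p)\qquad\text{for }i<n.\]
This is the velocity of the zero $p$ when each $g_i$ moves in the direction $G_i$. For $z\in Z$, the rate at which the last equation ceases to hold is
\[\rho_G(z)=G_n(z)+\nabla g_n(z)\cdot v_G(z).\]
The following proposition plays the role that Brusotti's theorem on the independent smoothing of nodes plays for real plane curves. It was suggested by Buchweitz's results on conormal modules under linkage~\cite{Buc81}, although the proof does not use them.

\begin{prop}\label{prop:independent}
If $n\leq4$, then the linear map $G\mapsto\rho_G\in k^Z$ is surjective.
\end{prop}
\begin{proof}
Suppose that $\mu\in k^Z$ satisfies
\begin{align}\label{eq:annihilate}
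\sum_{z\in Z}\mu(z)\rho_G(z)/J(z)=0\qquad\text{for all }G.
\end{align}
We must show that $\mu=0$. Extend $\mu$ by zero on $Y$. Taking $G=(0,\ldots,0,G_n)$ shows that $\mu$ is orthogonal to $C^{\leq d_n-\eps}$. By Equation~\ref{eq:duality-Gamma}, $\mu$ is the restriction of a polynomial $P$ of degree at most $\tau-d_n+\eps=2r$.

The product $g_nP$ vanishes on $\Gamma$. By ($*$), we can write
\[g_nP=\sum_{i<n}U_ig_i,\qquad\deg U_i\leq2r+d_n-d_i.\]
Differentiating this identity gives
\begin{align}\label{eq:gradients}
P\,\nabla g_n=\sum_{i<n}U_i\nabla g_i\ \text{ on }Z,\qquad g_n\nabla P=\sum_{i<n}U_i\nabla g_i\ \text{ on }Y.
\end{align}

Fix $i<n$, and let $G_i$ be the only non-zero entry of $G$. The first identity in Equation~\ref{eq:gradients} gives $P(z)\rho_G(z)=-U_i(z)G_i(z)$ for $z\in Z$. So Equation~\ref{eq:annihilate} says that $\sum_ZU_iG_i/J=0$. On the other hand, $U_iG_i$ has degree at most $2r+d_n-\eps=\tau$, so $\sum_\Gamma U_iG_i/J=0$ by Equation~\ref{eq:duality-Gamma}. Subtracting, we find that
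\[\beta_Y(U_i/g_n,G_i)=0\qquad\text{whenever }\deg G_i\leq d_i-\eps.\]
By Lemma~\ref{lem:residual}(b), there is a polynomial $V_i$ of degree at most $2r-d_i$ that agrees with $U_i/g_n$ on $Y$.

Now let $Q=P-\sum_{i<n}V_ig_i$. This polynomial has degree at most $2r$ and agrees with $\mu$ on $\Gamma$, so it vanishes on $Y$. Its gradient vanishes on $Y$ by the second identity in Equation~\ref{eq:gradients}. By Lemma~\ref{lem:square}, $Q$ vanishes on $\Gamma$, and so $\mu=0$.
\end{proof}

\section{Values of the enriched count}\label{sec:values}

\subsection{Dimension at most four}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Section~\ref{sec:large}, the second assertion follows from the first applied to $k'$. So let $k$ be large. By Proposition~\ref{prop:shape}, it suffices to show that every form $q$ of rank $\Pi$ occurs. We use the notation of Section~\ref{sec:degenerate}, with $\eps=0$, and write $q=\sum_{z\in Z}\langle a_z\rangle$.

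By Proposition~\ref{prop:independent}, there is a $G$ with $\rho_G(z)=a_zJ(z)$ for all $z\in Z$. Over $k((t))$, put $\tilde g_i=g_i+t^2G_i$. Then $\tilde g=(\tilde g_1,\ldots,\tilde g_{n-1})$ is a system, because the resultant of its leading forms is non-zero modulo $t$. By Hensel's Lemma, each $p\in\Gamma$ lifts to a simple zero
\[\tilde p\equiv p+t^2v_G(p)\bmod t^4\]
of $\tilde g$. There are $d_1\cdots d_{n-1}$ of these zeros, so there are no others. We have
\[\tilde g_n(\tilde z)\equiv t^2\rho_G(z)\bmod t^4\quad(z\in Z),\qquad\tilde g_n(\tilde p)\equiv g_n(p)\bmod t\quad(p\in Y).\]
In particular, $\tilde g_n$ is a unit in $A_{\tilde g}$. The Jacobian of $\tilde g$ at $\tilde p$ is congruent to $J(p)$ modulo $t$, and every element of $1+tk[[t]]$ is a square. By Lemma~\ref{lem:slice}, some middle form of degree $d$ over $k((t))$ is Witt equivalent to
\[\sum_{z\in Z}\langle\rho_G(z)/J(z)\rangle+\sum_{p\in Y}\langle g_n(p)/J(p)\rangle=q+\beta_Y.\]
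The form $\beta_Y$ is hyperbolic, since $C_Y^{\leq r}$ is its own orthogonal complement by Lemma~\ref{lem:residual}(b). The middle form is thus Witt equivalent to $q$ and has the same rank, so it is isometric to $q$. Lemma~\ref{lem:descent} completes the proof.
\end{proof}

\begin{ex}
For three surfaces of odd degree $\delta$ in $\mb{P}^3$, the count has rank $\delta^3$, and over a large field $\Pi=(3\delta^2+1)/4$ of its diagonal entries can be prescribed freely. For four hypersurfaces of degree $\delta$ in $\mb{P}^4$, this number is $\Pi=(2\delta^3+\delta)/3$. In the second case, the leading forms have $4\binom{\delta+3}{3}$ coefficients, which is asymptotically equal to $\Pi$. Thus the construction uses almost all of the available parameters.
\end{ex}

\subsection{Dimension at least five}
Let $M=\sum_{i=1}^n\binom{d_i+n-1}{n-1}$ be the number of coefficients of the leading forms. We compare $M$ with $\Pi$. The first lemma is a standard way to bound the essential dimension of the generic form.

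\begin{lem}\label{lem:generic}
Let $K$ be an odd degree extension of $k_0((t_1))\cdots((t_s))$. If $\langle t_1,\ldots,t_s\rangle$ over $K$ is extended from a subfield $K_0$ containing $k_0$, then $K_0$ has transcendence degree at least $s$ over $k_0$.
\end{lem}
\begin{proof}
The standard valuation on $k_0((t_1))\cdots((t_s))$ is Henselian, is trivial on $k_0$, and has value group $\mb{Z}^s$. Let $v$ be its extension to $K$, with value group $\Lambda$. The index of $\mb{Z}^s$ in $\Lambda$ divides the degree of the extension, so it is odd. Hence the $v(t_i)$ form a basis of $\Lambda/2\Lambda$.

Write $\langle t_1,\ldots,t_s\rangle=\langle b_1,\ldots,b_s\rangle$ with $b_j\in K_0$. Each $b_j$ has the form $\sum_it_ic_i^2$ with $c_i\in K$, and the non-zero terms of this sum have distinct values. So $v(b_j)\equiv v(t_{i(j)})\bmod2\Lambda$ for some $i(j)$. Comparing determinants gives $\sum_jv(t_{i(j)})\equiv\sum_iv(t_i)$, so $j\mapsto i(j)$ is a bijection. The $v(b_j)$ are therefore linearly independent over $\mb{Z}$. Distinct monomials in the $b_j$ then have distinct values, so the $b_j$ are algebraically independent over $k_0$.
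\end{proof}

\begin{lem}\label{lem:estimate}
We have $\Pi\geq D/\sqrt{d_1^2+\cdots+d_n^2}$.
\end{lem}
\begin{proof}
Consider the sum of $n+1$ independent random variables, uniformly distributed on the sets $\{0,\ldots,d_i-1\}$ and on the interval $[0,1]$. Its density is at most $\Pi/D$. Its variance is $\frac1{12}(1+\sum(d_i^2-1))$, which is at most $\frac1{12}\sum d_i^2$. A distribution with density at most $c$ has variance at least $1/(12c^2)$, the variance of an interval of length $1/c$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Consider a middle form $q_{F,\lambda}$ over an extension of $k_0$. We may scale each $F_i$ so that one of its coefficients is $1$. The algebra $A_F$ is defined over the field generated by the other $M-n$ coefficients, and $\lambda$ requires one further scalar. Hence $q_{F,\lambda}$ is extended from a field of transcendence degree at most $M$ over $k_0$. By Proposition~\ref{prop:shape} and Lemma~\ref{lem:generic}, the conclusion of (b) holds for every $d$ with $\sigma$ even and $M<\Pi$.

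For $d=(\delta,\ldots,\delta)$, Lemma~\ref{lem:estimate} gives
\[\frac M\Pi\leq n^{3/2}\prod_{j=1}^{n-1}\left(\frac1j+\frac1\delta\right).\]
The right hand side decreases with $\delta$. At $\delta=2$ it equals $n^{3/2}\binom{n+1}{2}/2^{n-1}$, which is less than $1$ for all large $n$. For each fixed $n\geq5$, its limit as $\delta\to\infty$ is
\begin{align}\label{eq:limit}
\frac{n^{3/2}}{(n-1)!}<\frac12.
\end{align}
Thus $M<\Pi$ with finitely many exceptions.
\end{proof}

\begin{ex}
For five hypersurfaces of degree $9$ in $\mb{P}^5$, we have $M=3575$ and $\Pi=3951$. For fourteen quadrics in $\mb{P}^{14}$, we have $M=1470$ and $\Pi=3432$.
\end{ex}

\begin{rem}
The proof gives explicit relations among the Jacobians at the intersection points. If $k$ contains an algebraically closed field, then $B(f)$ is extended from a field of cohomological dimension at most $M$. Its Stiefel--Whitney classes $w_j$ therefore vanish for $j>M$, whereas Equation~\ref{eq:shape} gives this only for $j>\Pi$.
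\end{rem}

\subsection{Relatively orientable case}
We now assume that $\sigma=2m+1$.

\begin{proof}[Proof of Theorem~\ref{thm:orientable}]
(a) Let $\ell$ be an equation of $L$, and write $B(f)=B'+B_L(f)$. By Proposition~\ref{prop:shape}, $B'\sim\langle-1\rangle B_L(f)$. Over $k((t))$, the element $\ell^2+t$ is a unit in $A_f\otimes k((t))$. In the factor belonging to a zero off $L$, it equals $\ell^2(1+t\ell^{-2})$, which is a square. In the factor belonging to a zero on $L$, it is $t$ times a square, since $\ell$ is nilpotent there. We apply Lemma~\ref{lem:slice} in degree $(d_1,\ldots,d_n,2)$ to the system $f$ and the polynomial $\ell^2+t$. It shows that $B'+\langle t\rangle B_L(f)$ is Witt equivalent to a form of rank
\[\Pi(d_1,\ldots,d_n,2)=h_m+h_{m+1}=2\Pi.\]
By Springer's theorem on complete discretely valued fields~\cite[Chapter VI, Section 1]{Lam05}, the anisotropic rank of $B'+\langle t\rangle B_L(f)$ is twice that of $B_L(f)$. This proves (a).

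(b) An entry $d_i=1$ can be supplied by a new variable and the equation setting it to zero, so we may assume that all $d_i\geq2$. We use the notation of Section~\ref{sec:degenerate}, with $\eps=1$, and write the given form as $\sum_{z\in Z}\langle a_z\rangle$. By Proposition~\ref{prop:independent}, there are $G_i$ of degree at most $d_i-1$ with $\rho_G(z)=a_z/J(z)$. In the variables $y_1,\ldots,y_{n-1},x$, put
\[f_i=g_i+xG_i+c_ix^{d_i},\qquad L=\{x=0\}.\]
The $f_i$ have no common zero at infinity with $x=0$, because $g$ is a system. The points at infinity with $x\neq0$ form a copy of $\mb{A}^{n-1}$, on which the equations read $\phi_i+c_i=0$ for polynomials $\phi_i$ that do not depend on $c$. A map $\mb{A}^{n-1}\to\mb{A}^n$ is not dominant, so we can choose $c\in k^n$ such that $f$ is a system of degree $d$. Its zeros on $L$ are the points $(z,0)$ with $z\in Z$. By the Schur complement formula, the Jacobian of $f$ at $(z,0)$ is $J(z)\rho_G(z)=a_z$.

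(c) Let $d=(\delta,\ldots,\delta,\delta+1)$ with $\delta$ odd. By Lemma~\ref{lem:estimate} and Equation~\ref{eq:limit}, we have $2M<\Pi$ when $\delta$ is large. Let $k=k_0((t_1))\cdots((t_\Pi))$, and suppose that the zeros of $f$ on $L$ are simple. After an affine change of coordinates and a compensating scaling of $f_1$, we may assume that $L=\{x_n=0\}$. Then $B_L(f)$ is the trace of $\langle J\rangle$ from the \'etale algebra $A_f/(x_n)$, where $J$ is now the Jacobian of $f$. It is defined over the field generated by the coefficients of $f$ modulo $x_n^2$, and there are at most $2M$ of these. By Lemma~\ref{lem:generic}, $B_L(f)\neq\langle t_1,\ldots,t_\Pi\rangle$.
\end{proof}

\section{Specializations to arithmetic fields}\label{sec:fields}
In this section, $n$ is arbitrary and $\sigma=2m$. Thus an even number of the $d_i$ are even, and $\Pi\equiv D\bmod2$. Theorem~\ref{thm:arithmetic} is the combination of Theorems~\ref{thm:finite}, \ref{thm:u4}, and~\ref{thm:number} below. The degrees may be permuted freely, and a middle form of degree $d$ is also one of degree $(d_1,\ldots,d_n,1)$.

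\subsection{Values over finite fields}
Lemma~\ref{lem:occurs} is not available over a finite field, so we write down transverse systems directly.

\begin{thm}\label{thm:finite}
Over a finite field of odd order, every form of rank $\Pi$ occurs in degree $d$.
\end{thm}
\begin{proof}
There are two forms of rank $\Pi$, and the determinant distinguishes them. It suffices to find two transverse systems with different counts. Let $\psi_i(x)=x^{d_i}$ if $\Char k\nmid d_i$, and let $\psi_i(x)=x^{d_i}+x$ otherwise. For $c\in k^\times$, consider the system
\[f_1=\psi_1(x_1)-c,\qquad f_i=\psi_i(x_i)-x_{i-1}\quad(2\leq i\leq n).\]
At a common zero, every $x_i$ is non-zero, and so is every $\psi_i'(x_i)$. Hence $f$ is transverse. If $D$ is odd, then multiplying $f_1$ by a non-square changes the determinant of $B(f)$, and we are done.

Suppose that $D$ is even, so that $n\geq2$. Homogenize $f$ with a variable $x_0$, and then set $x_n=1$. No common zero lies on $\{x_n=0\}$, so the result is a transverse system $f'$. Its leading forms are the homogenizations of $f_1,\ldots,f_{n-1},-x_{n-1}$. Put $\psi=\psi_1\circ\cdots\circ\psi_{n-1}$ and $x=x_{n-1}$. The system $(f_1,\ldots,f_{n-1})$ has algebra $k[x]/(\psi(x)-c)$ and Jacobian $\psi'(x)$. By Proposition~\ref{prop:shape} and Lemma~\ref{lem:slice}, $B(f')$ is Witt equivalent to a scalar multiple of
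\[\beta_c(a,b)=\Tr\big(-x\,ab/\psi'(x)\big).\]
By Euler's formula, the Gram matrix of $\Tr(ab/\psi'(x))$ in the power basis is anti-triangular with ones on the anti-diagonal. The norm of $-x$ is $-c$. Hence $\det\beta_c=\pm c$, with a sign that does not depend on $c$. The rank of $\beta_c$ is even, so scaling does not change the square class of its determinant. A square $c$ and a non-square $c$ thus give different counts.
\end{proof}

\subsection{Values over non-real local and global fields}
Over these fields, every form of rank $5$ is isotropic~\cite[Chapters VI and XI]{Lam05}. It is therefore enough to construct forms of small rank, up to Witt equivalence.

\begin{lem}\label{lem:small}
Let $k$ be infinite.
\begin{enumerate}[(a)]
\item If $d_i'\leq d_i$ and $d_i'\equiv d_i\bmod2$ for all $i$, then every middle form of degree $d'$ is Witt equivalent to a middle form of degree $d$.
\item If $d_n\geq\sum_{i<n}(d_i-1)$, then every form of rank $d_1\cdots d_{n-1}$ is Witt equivalent to a middle form of degree $d$.
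\item If $d=(2,\ldots,2)$ with $n\geq4$ even, then every form of rank $4$ is Witt equivalent to a middle form of degree $d$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to raise the last degree by $2$. Given $q_{F,\lambda}$, choose coordinates in which $x_n$ does not vanish at any of the finitely many common zeros of $F_1,\ldots,F_{n-1}$ in $\mb{P}^{n-1}$. Let $g_i$ be obtained from $F_i$ by setting $x_n=1$. By Lemma~\ref{lem:slice}, the form $\eta_g(g_nab)$ is Witt equivalent to a scalar multiple of $q_{F,\lambda}$. The same lemma applies to the same $g$ and $g_n$ with the last degree raised by $2$. A scalar multiple of a middle form is a middle form, so the claim follows.

(b) Take a system $g$ whose zeros are simple and rational. Since $A_g^{\leq d_n}=A_g$, the polynomial $g_n$ in Lemma~\ref{lem:slice} can be given arbitrary non-zero values at these zeros.

(c) We claim that for each $\nu\geq2$ there is a system $g$ of $\nu$ quadrics with $A_g=k^4\times N$ and with the following two properties. The four points of the factor $k^4$ impose independent conditions on polynomials of degree at most $2$, and $N$ has an ideal $\mathfrak a$ with $\mathfrak a^2=0$ and $\dim N=2\dim\mathfrak a$. For $\nu=2$, take $(y_1^2-1,y_2^2-1)$. Given $g$, choose $b$ of degree at most $2$ with values $1,1,0,0$ at the four points, and adjoin a new variable $y$ and the equation $y^2-b$. The new algebra is
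\[k^4\times(k[y]/(y^2))^2\times N[y]/(y^2-b).\]
Its four distinguished points are the vertices of a parallelogram, so they have the first property. The ideal $(y)\times(y)\times(\mathfrak a)$ has the second. This proves the claim.

Take $\nu=n-1$. Since $k$ is infinite, the polynomials $g_n$ of degree at most $2$ with prescribed square classes at the four points are Zariski dense among all polynomials of degree at most $2$. So one of them is a unit in $A_g$. The form $\eta_g(g_nab)$ is hyperbolic on $N$, because $\mathfrak a$ is totally isotropic. On $k^4$ it is a diagonal form with arbitrarily prescribed entries. Now apply Lemma~\ref{lem:slice}.
\end{proof}

\begin{thm}\label{thm:u4}
Let $k$ be an infinite field over which every form of rank $5$ is isotropic. Then every form of rank $\Pi$ occurs in degree $d$ over $k$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:occurs}, it suffices to show that each form $q$ of rank $\Pi$ is Witt equivalent to a middle form of degree $d$. If $n\leq2$, this is Lemma~\ref{lem:small}(b) with $d_n$ the largest degree. After discarding entries equal to $1$, we may thus assume that $n\geq3$ and that all $d_i\geq2$.

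If all $d_i$ are odd, then $q$ is Witt equivalent to a form of rank $3$. We apply parts (b) and (a) of Lemma~\ref{lem:small} to the degrees $(3,3)$, padded with ones. Otherwise, $q$ is Witt equivalent to a form of rank $4$. If exactly two $d_i$ are even, we use the degrees $(2,2,3)$ in the same way. If at least four $d_i$ are even, we apply parts (c) and (a) to the degrees $(2,\ldots,2)$, padded with a one for each odd $d_i$.
\end{proof}

\subsection{Values over number fields}
Real places allow anisotropic forms of any rank. We use Khovanskii's examples to adjust the signatures, and three common zeros to adjust the remaining invariants. The case $k=\mb{R}$ of the following theorem, in which the extension is trivial, is due to Khovanskii~\cite{Kho79}.

\begin{thm}\label{thm:number}
Let $k$ be $\mb{R}$ or a number field with a real place. Then every form of rank $\Pi$ over $k$ occurs in degree $d$ over an odd degree extension of $k$.
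\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(a), we may assume that $n\geq5$ and $2\leq d_1\leq\cdots\leq d_n$. Then $\Pi\geq h_1\geq5$. For $i<n$, we now let $g_i=\prod_{a=0}^{d_i-1}(y_i-a)$. The zeros of this system form a box $\Gamma\subset\mb{Z}^{n-1}$. The sign of its Jacobian $J$ at $p$ alternates with $|p|=p_1+\cdots+p_{n-1}$. Let $V$ be the $\mb{Q}$-vector space of functions on $\Gamma$ given by polynomials of degree at most $d_n$. For $b\in V\otimes\mb{R}$, put
\[s(b)=\sum_{p\in\Gamma}\sign\big(b(p)/J(p)\big).\]

First, we note that any five points of $\Gamma$ impose independent conditions on $V$. It suffices to cover four points by at most $d_n$ hyperplanes that miss a fifth point $p$. This is clear if $d_n\geq4$. A line contains at most $d_n$ points of $\Gamma$. So if $d_n=3$, some two of the four points span a line missing $p$, and if $d_n=2$, any two of them do. This gives the required hyperplanes.

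Next, following Khovanskii, let
\[b_0=\pm\prod_{a=m-d_n+1}^{m}\left(y_1+\cdots+y_{n-1}-a-\tfrac12\right).\]
The function $b_0/J$ has constant sign on the $\Pi$ points with $m-d_n<|p|\leq m$. The reflection $p_i\mapsto d_i-1-p_i$ exchanges the points with $|p|\leq m-d_n$ and those with $|p|>m$. On these points it multiplies the sign of $J$ by $(-1)^{d_n+1}$ and the sign of $b_0$ by $(-1)^{d_n}$, so their contributions cancel. With the right choice of sign, $s(b_0)=\Pi$.

The hyperplanes $\{b:b(p)=0\}$ divide $V\otimes\mb{R}$ into chambers. The closure of the chamber of $b_0$ is a polyhedral cone of dimension at least $5$ that contains no line. Let $b_1$ lie in the relative interior of a face of codimension $3$, and let $\Sigma\subset\Gamma$ be the zero set of $b_1$. Evaluation at the points of $\Sigma$ has rank $3$. Any four points are independent, so $|\Sigma|=3$. It follows that $s(b_1)\geq\Pi-3$ and $s(b_1)\equiv\Pi-3\bmod2$.

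Let $V_\Sigma\subset V$ consist of the functions vanishing on $\Sigma$. Any five points are independent, so the points of $\Gamma\setminus\Sigma$ define distinct hyperplanes in $V_\Sigma\otimes\mb{R}$. A general path from $b_1$ to $-b_1$ in this space crosses them one at a time, and $s$ changes by $2$ at each crossing. Hence every signature of a real form of rank $\Pi-3$ is the value of $s$ on some chamber of $V_\Sigma\otimes\mb{R}$.

Now let $q=\langle a_1,\ldots,a_\Pi\rangle$. By weak approximation, there is a $b\in V_\Sigma\otimes k$, nowhere zero outside $\Sigma$, such that
\[q'=\sum_{p\in\Gamma\setminus\Sigma}\langle b(p)/J(p)\rangle\]
has the same signature as $\langle a_4,\ldots,a_\Pi\rangle$ at every real place. The form $q+\langle-1\rangle q'$ has odd rank, and its signatures are at most $3$ in absolute value. By the Hasse--Minkowski theorem, a form of rank at least $5$ that is indefinite at every real place is isotropic. Therefore
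\[q\sim q'+\sum_{p\in\Sigma}\langle c_p\rangle\]
for some $c_p\in k^\times$. Choose $b'\in V\otimes k$ with $b'(p)=c_pJ(p)$ for $p\in\Sigma$. Lemma~\ref{lem:slice}, applied with $g_n=b+t^2b'$, shows that $q$ is a middle form over $k((t))$, and hence over $k'((t))$. By Lemma~\ref{lem:descent}, $q$ occurs over $k'$, and so over an odd degree extension of $k$.
\end{proof}

\begin{rem}
Two questions remain open. We do not know whether the odd degree extensions in Theorems~\ref{thm:main}(a) and~\ref{thm:number} can always be taken to be trivial. For $n\geq5$, we also do not classify the individual degrees $d$ in which every form occurs over every large field. Lemma~\ref{lem:small}(b) shows that $d_n\geq\sum_{i<n}(d_i-1)$ is sufficient, and the proof of Theorem~\ref{thm:main}(b) shows that $\Pi\leq M$ is necessary.
\end{rem}

\end{document}
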